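\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}
\usepackage[breaklinks,bookmarks=false]{hyperref}
\usepackage{enumerate}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator{\hull}{CH}
\newcommand{\ETSP}{k\mbox{-}\textrm{ETSP}}
\newcommand{\Fill}{\textsc{Fill}}

\title{Euclidean TSP with few inner points:\\ a short proof of the linear space bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Euclidean TSP with few inner points: a short proof}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ points in the plane, $k$ of which lie in the interior of their convex hull. Gawrychowski and Rusak~[2014] showed that a shortest tour through these points can be found in $\bigo(nk^{2}+k^{\bigo(\sqrt{k})})$ time and linear space. Their proof combines weighted matchings with cycle separators in a specially constructed planar graph. We give a short, elementary proof that needs neither. Each inner point is labeled with the hull edge that the tour leaves in order to visit it, and the recursion then runs on the inner points alone. The separator is a circle, found by the pigeonhole principle and analyzed with one rerouting of the tour.
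\end{abstract}

\section{Introduction}

The traveling salesman problem is NP-hard for points in the Euclidean plane~\cite{npcomplete}, but geometry makes it solvable in subexponential time. Smith~\cite{Smith}, Kann~\cite{Kann}, and Hwang, Chang, and Lee~\cite{HCL} obtained $n^{\bigo(\sqrt{n})}$ time by guessing how an optimal tour meets a small separator. Smith and Wormald~\cite{SW} extended this approach to higher dimensions, and de Berg, Bodlaender, Kisfaludi-Bak, and Kolay~\cite{BBKK} lowered the planar bound to $2^{\bigo(\sqrt{n})}$, using superpolynomial space.

For points in convex position the problem is trivial. This suggests taking as a parameter the number $k$ of \emph{inner} points, those strictly inside the convex hull, and we call the resulting problem $\ETSP$. Deineko, Hoffmann, Okamoto, and Woeginger~\cite{DHOW} solved it in $\bigo(k!kn)$ time and linear space, or in $\bigo(2^{k}k^{2}n)$ time and exponential space. Knauer and Spillner~\cite{KS} reached $k^{\bigo(\sqrt{k})}n^{3}$ time, again with a large table. Gawrychowski and Rusak~\cite{GR} then achieved $\bigo(nk^{2}+k^{\bigo(\sqrt{k})})$ time together with linear space. We know of no other proof of their theorem.

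\paragraph{Contribution.}
We prove the theorem of~\cite{GR}, with the same time and space bounds, by a simpler argument. The subproblems of~\cite{GR} contain hull edges, and these cause most of the work there. They are pruned in every recursive call by a space-efficient minimum-cost matching algorithm. They are accommodated in an auxiliary planar graph with small faces, so that Miller's separator theorem~\cite{Miller} applies. They are also rearranged in place to keep the space linear. Our subproblems contain no hull edges, and all of these steps disappear. We do not reprove the quadratic bikernel, which is a separate result of~\cite{GR}, and we do not optimize the constant in the exponent.

Several ingredients are borrowed. Viewing a tour as an ordering of the inner points merged with the hull order goes back to~\cite{DHOW}. The insertion cost in Lemma~\ref{lem:mark} is that of~\cite{GR}, and keeping only a few cheapest candidates is a standard device, used there inside the matching algorithm and in TSP kernels such as~\cite{Blazej}. Lemma~\ref{lem:patch} is a form of the patching argument of Karp~\cite{Karp} and Arora~\cite{Arora}. Balancing a separator by inflating a smallest heavy ball follows~\cite{SW} and Har-Peled~\cite{HarPeled}; see also~\cite{BBKK}. Counting separately the edges that end in a thin region and those that pass across it appears, for instance, in~\cite{KB}. What we add is an encoding that takes the hull out of the recursion, and a patching curve that follows the hull, so that the separator size does not depend on the number of hull points.

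\paragraph{Overview.}
In Section~\ref{sec:reduction} we write a tour as a sequence of $k$ labeled inner points and show that $k^{3}$ labels suffice. The length of the tour becomes a sum over consecutive pairs in this sequence. In Section~\ref{sec:separator} we show that any $m$ inner points can be split evenly, up to a constant factor, by a circle that separates only $\bigo(\sqrt{m})$ of them from their predecessors in the sequence. In Section~\ref{sec:filling} we guess these points, with their positions and labels, and recurse on both sides of the circle.

\paragraph{Assumptions.}
The model is the Real RAM, and space is measured in words. The input is a set $V$ of $n$ distinct points with $k\geq 1$; general position is not required. We write $d(p,q)$ for distance, $|\gamma|$ for the length of a curve $\gamma$, and $\hull(V)$ for the convex hull as a closed region. The points on its boundary are called \emph{outer}. As in~\cite{GR}, computing the hull is not charged to the algorithm, so the outer points come in cyclic order. Otherwise $\bigo(n\log n)$ time must be added, since already for $k=1$ an optimal tour sorts points on a parabola.

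Besides Euler tours, we use three classical facts. If the points are not all collinear, then an optimal tour visits the outer points in their cyclic order (see~\cite{DDR,DHOW}). A convex region contained in a disc has perimeter at most that of the disc. The $j$ smallest of $n$ numbers can be selected in $\bigo(n)$ time and space~\cite{median}.

\section{The reduction}\label{sec:reduction}

Let $I$ be the set of inner points, let $r=n-k$, and let $h_{0},\ldots,h_{r-1}$ be the outer points in cyclic order, with $h_{r}=h_{0}$. We consider only tours that start at $h_{0}$ and visit the outer points in this order. For $1\leq e\leq r$, \emph{gap} $e$ is the part of the tour between $h_{e-1}$ and $h_{e}$. A gap is \emph{occupied} if it visits an inner point.

\begin{lemma}\label{lem:mark}
In $\bigo(nk^{2})$ time and $\bigo(n)$ space we can find a set $M$ of at most $k^{3}$ gaps such that some optimal tour occupies only gaps in $M$.
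\end{lemma}

\begin{proof}
If $r\leq k$, take all gaps. Otherwise, for every ordered pair $(u,v)$ of inner points, including $u=v$, mark $k$ gaps $e$ with the smallest values of
\[
\Delta_{uv}(e)=d(h_{e-1},u)+d(v,h_{e})-d(h_{e-1},h_{e}).
\]
This takes $\bigo(n)$ time per pair, and the space is reused. Let $M$ be the set of marked gaps.

Take an optimal tour with the fewest occupied gaps outside $M$. Suppose that a gap $e\notin M$ is occupied, by a path of inner points from $u$ to $v$. At most $k-1$ other gaps are occupied, so one of the $k$ gaps marked for $(u,v)$, say $f$, is not. Moving the path from $e$ to $f$ changes the length of the tour by $\Delta_{uv}(f)-\Delta_{uv}(e)\leq 0$, which contradicts the choice of the tour.
\qed
\end{proof}

A \emph{state} is a pair $(v,e)\in I\times M$, meaning that $v$ is visited in gap $e$. We describe a tour by listing the states $s_{1},\ldots,s_{k}$ of its inner points in the order of their visits, between two dummy states $s_{0}=(h_{0},0)$ and $s_{k+1}=(h_{r},r+1)$. The part of the tour between consecutive states $(u,e)$ and $(v,f)$ is called a \emph{link}. It is determined by the two states: it is the segment $uv$ if $e=f$, and the path $\langle u,h_{e},\ldots,h_{f-1},v\rangle$ if $e<f$. Accordingly, with $L_{j}=\sum_{i=1}^{j}d(h_{i-1},h_{i})$, we define
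\[
w\bigl((u,e),(v,f)\bigr)=
\begin{cases}
d(u,v) & \text{if } e=f,\\
d(u,h_{e})+L_{f-1}-L_{e}+d(h_{f-1},v) & \text{if } e<f,\\
\infty & \text{if } e>f.
\end{cases}
\]
Once the prefix sums $L_{j}$ are stored, $w$ can be evaluated in constant time.

Now take any states $s_{1},\ldots,s_{k}$ that use each inner point once. If the sum
\begin{equation}\label{eq:cost}
\sum_{i=1}^{k+1}w(s_{i-1},s_{i})
\end{equation}
is finite, then the gap numbers are nondecreasing, so the links join into a tour of $V$ whose length is~\eqref{eq:cost}. By Lemma~\ref{lem:mark}, some optimal tour arises in this way. Hence it suffices to minimize~\eqref{eq:cost}.

For the analysis, fix an optimal tour $\tau$ as in Lemma~\ref{lem:mark}, and let $s^{*}_{i}=(v_{i},e_{i})$ be its states. \emph{Link $i$} is the part of $\tau$ from $v_{i-1}$ to $v_{i}$. Between its two ends a link visits only outer points.

\section{Circle separators}\label{sec:separator}

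We first record that $\tau$ cannot contain long pieces that a short curve could replace. An \emph{arc} is a contiguous part of the traversal of $\tau$; its ends need not be points of $V$.

\begin{lemma}\label{lem:patch}
Let $\alpha_{1},\ldots,\alpha_{N}$ be non-overlapping arcs of $\tau$. Let $Z$ be a closed curve that passes through the ends of these arcs and through all points of $V$ visited on them. Then $\sum_{j}|\alpha_{j}|\leq 2|Z|$.
\end{lemma}

\begin{proof}
Assume $N\geq 1$, and form a multigraph on the $2N$ ends, treated as distinct vertices even if some coincide. Its edges are the following curves, possibly of length zero: the $N$ parts of $\tau$ that remain after deleting the arcs, the $2N$ parts into which the ends cut $Z$, and another copy of every second part of $Z$. This multigraph is connected and $4$-regular. An Euler tour of it is a closed curve through all of $V$, of length at most $|\tau|-\sum_{j}|\alpha_{j}|+2|Z|$. It can be shortcut to a tour, so its length is at least $|\tau|$.
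\qed
\end{proof}

Let $\mathcal{D}$ be the family of closed discs with center $c\in I$ and radius $d(c,y)$ for some $y\in I\cup\{h_{0}\}$. It has at most $k(k+1)$ members.

\begin{lemma}\label{lem:sep}
For every $P\subseteq\{1,\ldots,k\}$ of size $m\geq 1$ there are a disc $D\in\mathcal{D}$ and a set $S\subseteq P$ with $|S|\leq 100\sqrt{m}$ such that:
\begin{enumerate}[(a)]
\item for each $i\in P\setminus S$, the points $v_{i-1}$ and $v_{i}$ are both in $D$ or both outside $D$,
\item of the points $v_{i}$ with $i\in P\setminus S$, at most $\frac{36}{37}m$ are in $D$ and at most $\frac{36}{37}m$ are outside $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\leq 37$, take $S=P$ and any disc. Otherwise let $X=\{v_{i}:i\in P\}$. Among the closed discs that are centered at a point of $X$ and contain at least $m/37$ points of $X$, take a smallest one. Let $c$ be its center and $\rho>0$ its radius.

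The disc of radius $2\rho$ around $c$ is covered by $36$ squares of side $2\rho/3$. Each has diameter less than $\rho$, so by minimality it contains fewer than $m/37$ points of $X$. Therefore every disc around $c$ with radius in $[\rho,2\rho]$ contains between $\frac{1}{37}m$ and $\frac{36}{37}m$ points of $X$, and so satisfies~(b).

Let $q=\lceil\sqrt{m}\rceil$, and cut the region between the radii $\rho$ and $2\rho$ into $q$ disjoint rings of width $\rho/q$. The links $i\in P$ have $2m$ ends, counted with multiplicity, so some ring contains at most $2\sqrt{m}$ of them. Write this ring as $D'\setminus D$, where $D\subset D'$ are closed discs around $c$. Let $S$ be the set of those $i\in P$ for which link $i$ has exactly one end in $D$. Then (a) holds. At most $2\sqrt{m}$ of the links in $S$ have an end in the ring. Each of the other $N$ links in $S$ has one end in $D$ and the other outside $D'$. It thus contains an arc that stays in $D'$ and joins $\partial D$ to $\partial D'$, and this arc has length at least $\rho/q$.

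To bound $N$, let $\Gamma$ be the boundary of the convex region $\hull(V)\cap D'$. Since $\tau$ stays in $\hull(V)$, each of the $N$ arcs has one end on $\partial D$ and the other on $\Gamma$. A point of $V$ visited between these ends is an outer point in $D'$, so it lies on $\Gamma$ too. Both $\partial D$ and $\Gamma$ have length at most $4\pi\rho$, and they can be connected by a segment of length at most $4\rho$. Traversing each of them once and the segment twice gives a closed curve $Z$ with $|Z|\leq 8\pi\rho+8\rho<34\rho$. By Lemma~\ref{lem:patch} we have $N\rho/q\leq 68\rho$, and hence
\[
|S|\leq 2\sqrt{m}+68(\sqrt{m}+1)\leq 100\sqrt{m}.
\]
Finally, shrink $D$ around $c$ until its boundary meets a point of $I\cup\{h_{0}\}$. No $v_{i}$ changes sides, and now $D\in\mathcal{D}$.
\qed
\end{proof}

\section{$(P,X)$-Filling}\label{sec:filling}

We minimize~\eqref{eq:cost} by filling in the positions $1,\ldots,k$ recursively. A \emph{neighbor} of a set $P$ of positions is a position $i\notin P$ with $i-1\in P$ or $i+1\in P$. The subproblems have the following form.

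\begin{framed}
\noindent \emph{\textbf{$(P,X)$-Filling}}
\\[5pt]
\noindent We are given positions $P\subseteq\{1,\ldots,k\}$, points $X\subseteq I$ with $|X|=|P|$, and a fixed state at every neighbor of $P$. A \emph{filling} assigns a state $s_{i}\in X\times M$ to each $i\in P$, using each point of $X$ once. Its \emph{cost} is the sum of $w(s_{i-1},s_{i})$ over all $i$ such that $i-1\in P$ or $i\in P$.
\end{framed}

The original problem has $P=\{1,\ldots,k\}$ and $X=I$, with the dummy states at the two neighbors. Algorithm~\ref{alg} tries all choices of $D$ and $S$ in Lemma~\ref{lem:sep}, and all states on $S$. By~(a), every remaining position inherits its side of the circle from its predecessor, so nothing else needs to be guessed.

\begin{algorithm}[t]
\caption{$\Fill(P,X)$, given the states at the neighbors of $P$.}
\label{alg}
\begin{algorithmic}[1]
\State \textbf{if} $P=\emptyset$ \textbf{then return} the empty filling
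\State Let $m=|P|$, and let $B$ be an arbitrary filling.
\For{each $D\in\mathcal{D}$ and each $S\subseteq P$ with $|S|\leq 100\sqrt{m}$}
\For{each assignment to $S$ of states from $X\times M$ with distinct points}
\State Split the unused points of $X$ into $X_{1}$, those in $D$, and $X_{2}$, the rest.
\State Split $P\setminus S$ into maximal runs of consecutive positions.
\State Let $P_{1}$ be the union of the runs preceded by a state with its point in $D$.
\State Let $P_{2}$ be the union of the other runs.
\If{$|P_{1}|=|X_{1}|\leq\frac{36}{37}m$ and $|P_{2}|=|X_{2}|\leq\frac{36}{37}m$} \label{line:test}
\State Combine the states on $S$ with $\Fill(P_{1},X_{1})$ and $\Fill(P_{2},X_{2})$.
\State Replace $B$ by the combined filling if that is cheaper.
\EndIf
\EndFor
\EndFor
\State \textbf{return} $B$
\end{algorithmic}
\end{algorithm}

Every neighbor of a run is in $S$ or is a neighbor of $P$, so its state is known. Thus the runs can be classified, and both recursive calls can be given the states at their neighbors. The algorithm always returns a filling, and we need it to be a good one only when all earlier guesses agree with $\tau$.

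\begin{lemma}\label{lem:correct}
Suppose that $X=\{v_{i}:i\in P\}$ and that every neighbor $i$ of $P$ has state $s^{*}_{i}$. Then $\Fill(P,X)$ returns a filling that costs no more than $(s^{*}_{i})_{i\in P}$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Consider the iteration in which $D$ and $S$ are as in Lemma~\ref{lem:sep} and every $i\in S$ gets the state $s^{*}_{i}$. By~(a), all points $v_{i}$ of a run lie on the same side of $D$ as the point preceding the run. Hence $X_{j}=\{v_{i}:i\in P_{j}\}$ for $j=1,2$. By~(b) the test in line~\ref{line:test} succeeds, and the induction hypothesis applies to both calls.

No position of $P_{1}$ is adjacent to a position of $P_{2}$. So the cost of a filling of $P$ is its cost on $P_{1}$, plus its cost on $P_{2}$, plus terms that involve only $S$ and the neighbors of $P$. For the combined filling, the first two parts are at most those of $\tau$, and the remaining terms equal those of $\tau$.
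\qed
\end{proof}

It remains to bound the resources. In a call with $|P|=m\geq 1$, the set $S$ and its states are enumerated by a counter with $\lfloor 100\sqrt{m}\rfloor$ digits, skipping invalid values. Each digit is either blank or a triple from $P\times X\times M$, so there are at most $k(k+1)(k^{5}+1)^{100\sqrt{m}}$ iterations. Apart from its two recursive calls, an iteration takes time polynomial in $m$. For $k\geq 2$, the worst-case time $T(m)$ on at most $m$ positions therefore satisfies $T(0)=\bigo(1)$ and
\[
T(m)\leq k^{\bigo(\sqrt{m})}\Bigl(1+T\bigl(\lfloor\tfrac{36}{37}m\rfloor\bigr)\Bigr).
\]
The exponents are bounded by a geometric series, $\sum_{j\geq 0}\sqrt{(36/37)^{j}k}=\bigo(\sqrt{k})$, so $T(k)=k^{\bigo(\sqrt{k})}$. For $k=1$ the time is constant.

A call stores $P$, $X$, at most $2m$ neighboring states, its counters, and a constant number of fillings. This is $\bigo(m)$ words. As $m$ drops by a constant factor with each level, the whole recursion stack takes $\bigo(k)$ words. The input, the set $M$ and the prefix sums take $\bigo(n)$ words and are shared by all calls.

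To solve $\ETSP$, we compute $M$ by Lemma~\ref{lem:mark}, compute the prefix sums, and call $\Fill(\{1,\ldots,k\},I)$. By Lemma~\ref{lem:correct} the result has cost at most $|\tau|$. Its links thus form an optimal tour, which we write out in $\bigo(n)$ time. This proves the theorem of Gawrychowski and Rusak.

\begin{theorem}
There is a deterministic algorithm for $\ETSP$ with running time $\bigo(nk^{2}+k^{\bigo(\sqrt{k})})$ that uses $\bigo(n)$ space.
\end{theorem}

\end{document}
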